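\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\herm}[1]{{}^2\!A_{#1}}
\newcommand{\ellip}[1]{{}^2\!D_{#1}}
\DeclareMathOperator{\tr}{tr}

\title[Steiner systems in polar spaces]{A short proof of the classification of\\ Steiner systems in polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Wei\ss{} proved that, outside a short list of parameters, a finite classical polar space of rank $n$ has no $t$-Steiner system with $1<t<n$. We give a short and self-contained proof. It uses one orthogonal projection to compare a Steiner system with its derived systems, treats the six types of polar spaces together, and needs no bounds for codes. An independent appendix gives a short proof of their bounds for codes as well.
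\end{abstract}

\maketitle

\section{Introduction}

A Steiner system is a family of blocks that covers every subset of a given size exactly once. Such systems are plentiful: on a large ground set the obvious divisibility conditions suffice for their existence~\cite{Kee}, and the same holds with subspaces of a finite vector space in place of subsets~\cite{KSS}. In polar spaces, with blocks of maximal dimension, they hardly ever exist.

A \emph{polar space} $\cP$ is the family of totally isotropic subspaces of a finite vector space with a nondegenerate form. Its maximal members, the \emph{generators}, have a common dimension $n$, the \emph{rank} of $\cP$. The six types are listed in Table~\ref{tab}. A set of generators is a \emph{$t$-Steiner system} if every $t$-space of $\cP$ lies in precisely one of them. For $t=1$ these are the spreads. For $1<t<n$ the only known examples are the two halves of $D_n$, where $t=n-1$.

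We prove the classification theorem of Schmidt and Wei\ss~\cite[Thm.~1.1]{SW} in the following form.

\begin{theorem}\label{thm:main}
Let $1<t<n$, and let $\cP$ be a polar space of rank $n$ that has a $t$-Steiner system. Then the parameters are of one of three kinds:
\begin{enumerate}[(1)]
\item $t=2$, $n$ is odd, and $\cP$ is $\herm{2n}$ or $\ellip{n+1}$;
\item $t=n-1$ and $\cP=D_n$;
\item $(n,t)=(4,3)$, $\cP=\ellip{5}$, and $q\ge3$.
\end{enumerate}
\end{theorem}

The statement in~\cite{SW} has, instead of (3), the weaker condition that $t=n-1$, $\cP$ is $\herm{2n}$ or $\ellip{n+1}$, and $q\ge 3$. The sharpening is due to Xu, Feng, and Yu~\cite{XFY}. They take the theorem of~\cite{SW} as their starting point, and they also remove some further parameters from (1) and (3), which we do not attempt here. The cases $(n,t)=(4,2)$ and $(5,3)$ go back to~\cite{CMPS}, and an elementary proof for the type $D_n$ is given in~\cite{KSW}. We know of no other proof of the whole theorem.

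The proof in~\cite{SW} obtains linear programming bounds for codes from $q$-Hahn polynomials and basic hypergeometric summations. It then distinguishes nine cases. Five are settled by estimating these bounds, three by computing dual distributions, and one by quoting nonexistence results in small rank.

Our proof rests on the observation that the members of a Steiner system through a point form a Steiner system with the same value of $n-t$. We measure the distance from a Steiner system to one fixed space of functions. This distance obeys a first-order recurrence, and after normalization it cannot increase when we pass to the derived system. The first three terms of the recurrence settle all cases with $t\le n-2$. A trace computation with the same projection deals with $t=n-1$, apart from one polar space over $\FF_2$, for which we give a parity argument.

Several ingredients have earlier sources. Our projection is the last primitive idempotent of the association scheme on the generators, whose eigenvalues Vanhove~\cite{Van} used to bound partial spreads. The two inequalities in Proposition~\ref{prop:main} amount to Delsarte's inequalities~\cite{Del} for the last two eigenspaces, which are applied in~\cite{SW} to the corner cases. Derived systems appear in~\cite{SW} for $t=n-1$ and in general in~\cite{KSW}. The trace computation is a direct form of the vanishing Krein parameter argument of Bamberg and Lansdown~\cite{BL}, extended to all types in~\cite{XFY}. No result of these papers is assumed below.

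Section~\ref{sec:gen} describes the projection, Section~\ref{sec:ineq} establishes the inequalities, and Section~\ref{sec:non} deduces Theorem~\ref{thm:main}. The appendix, which is not needed for this, reproves the bounds for codes from~\cite{SW}.

\section{The generators of polar spaces}\label{sec:gen}

Let $\cP$ be a polar space of rank $n\ge1$ over the field with $p$ elements, and let $X$ be its set of generators. Dimensions are vector space dimensions, and a \emph{point} is a $1$-space of $\cP$. For quadratic forms, totally isotropic means totally singular. Every $(n-1)$-space of $\cP$ lies in $s+1$ generators, with $s$ as in Table~\ref{tab}. Note that $1\le s\le p^2$.

\begin{table}[ht]
\caption{The six types of polar spaces of rank $n$.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
\toprule
type & name & ambient dimension & $p$ & $s$\\
\midrule
$D_n$ & hyperbolic & $2n$ & $q$ & $1$\\
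$\herm{2n-1}$ & Hermitian & $2n$ & $q^2$ & $p^{1/2}$\\
$B_n$ & parabolic & $2n+1$ & $q$ & $p$\\
$C_n$ & symplectic & $2n$ & $q$ & $p$\\
$\herm{2n}$ & Hermitian & $2n+1$ & $q^2$ & $p^{3/2}$\\
$\ellip{n+1}$ & elliptic & $2n+2$ & $q$ & $p^2$\\
\bottomrule
\end{tabular}
\end{table}

We write $\gb{i}{j}$ for the number of $j$-spaces in $\FF_p^i$, and we put $[i]=\gb{i}{1}$. We shall use the Pascal rules
\begin{equation}\label{eq:pascal}
\gb{i}{j}=p^j\gb{i-1}{j}+\gb{i-1}{j-1}=\gb{i-1}{j}+p^{i-j}\gb{i-1}{j-1}
\end{equation}
and three standard facts about polar spaces (see~\cite[\S~9.4]{BCN}).
\begin{enumerate}[(P1)]
\item The members of $\cP$ containing a given $j$-space form, modulo that space, a polar space of the same type and of rank $n-j$.
\item The number of points is $[n](1+sp^{n-1})$.
\item Let $U$ be a generator and $H$ an $(n-1)$-space of $\cP$. One generator through $H$, namely $H+(U\cap H^\perp)$, meets $U$ in dimension $\dim(U\cap H)+1$. The other $s$ meet $U$ in $U\cap H$.
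\end{enumerate}
Suppose that every $(j+1)$-space of $\cP$ lies in $\lambda_{j+1}$ members of a set $Y\subseteq X$. Double counting with (P1) and (P2) shows that every $j$-space lies in
\begin{equation}\label{eq:lambda}
\lambda_j=(1+sp^{n-1-j})\lambda_{j+1}
\end{equation}
members of $Y$.

Counting the linear maps $\FF_p^i\to\FF_p^N$ by their kernels gives
\[
x^i=\sum_{j=0}^i\gb{i}{j}\prod_{\ell=0}^{j-1}(x-p^\ell)
\]
for all $x=p^N$, and hence for all real $x$. Therefore, for every $f\colon X\to\mathbb{R}$ and $U\in X$,
\begin{equation}\label{eq:expand}
\sum_{W\in X}x^{\dim U\cap W}f(W)
=\sum_{j=0}^n\ \prod_{\ell=0}^{j-1}(x-p^\ell)
\sum_{\substack{S\subseteq U\\ \dim S=j}}\ \sum_{W\supseteq S}f(W).
\end{equation}

Call $f$ \emph{balanced} if its sum over the generators through each $(n-1)$-space of $\cP$ is zero. We equip $\mathbb{R}^X$ with the standard inner product and put
\[
\gamma_j=\prod_{\ell=0}^{j-1}(s+p^\ell).
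\]

\begin{lemma}\label{lem:proj}
Every balanced function $f$ is orthogonal to the constant functions and satisfies
\begin{equation}\label{eq:eigen}
\sum_{W\in X}x^{\dim U\cap W}f(W)=f(U)\prod_{\ell=0}^{n-1}(x-p^\ell)
\end{equation}
for all $U\in X$ and all real $x$. The orthogonal projection $E$ onto the space of balanced functions has the entries
\[
E(U,W)=(-1)^n(-s)^{\dim U\cap W}/\gamma_n.
\]
\end{lemma}

\begin{proof}
Let $S$ be a $j$-space of $\cP$ with $j<n$. Adding the balance conditions for all $(n-1)$-spaces through $S$ gives $[n-j]\sum_{W\supseteq S}f(W)=0$. The choice $S=0$ proves the first claim. Moreover only the term $j=n$ survives in~\eqref{eq:expand}, which proves~\eqref{eq:eigen}.

The matrix with the stated entries is symmetric. It fixes every balanced function, by~\eqref{eq:eigen} with $x=-s$. Its columns are balanced by (P3), since $(-s)^{i+1}+s(-s)^i=0$. Hence it is the orthogonal projection.
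\end{proof}

\section{Inequalities for Steiner systems in polar spaces}\label{sec:ineq}

Let $Y$ be a $t$-Steiner system with $1\le t<n$, and let $P$ be a point. By (P1), the members of $Y$ through $P$ form a $(t-1)$-Steiner system $Y_P$ in a polar space of rank $n-1$, the \emph{derived system}. Here a $0$-Steiner system is a single generator. Derivation does not change $p$, $s$, or $m=n-t$.

We fix these three numbers, with $m\ge1$, and define $u_0=s^m$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
u_k=su_{k-1}-(-1)^mp^{m+k-1}w_k,
\qquad\text{where}\quad
w_k=s\gb{m+k-2}{k-1}\prod_{\ell=1}^{k-1}(s+p^\ell).
\end{equation}

\begin{proposition}\label{prop:main}
If $\cP$ has rank $n=m+t$ and contains a $t$-Steiner system, then
\[
0\le u_k\le(s+p^{m+k-1})u_{k-1}\qquad\text{for }k=1,\dots,t.
\]
\end{proposition}

The proof depends on the following interpretation of $u_t$.

\begin{lemma}\label{lem:sum}
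Let $t\ge0$, let $Y$ be a $t$-Steiner system in rank $n=m+t$, and let $U\in Y$. Then
\[
(-1)^n\sum_{W\in Y}(-s)^{\dim U\cap W}=u_t.
\]
\end{lemma}

\begin{proof}
This is clear for $t=0$. Let $t\ge1$ and choose a point $P$ of $U$. By induction, applied to $Y_P$, the members through $P$ contribute $su_{t-1}$ to the left-hand side.

Let $R$ be the sum of $(-s)^{\dim U\cap W}$ over the remaining members. We evaluate $R$ by~\eqref{eq:expand}. A $j$-space $S\subseteq U$ lies in none of these members if $j\ge t$ or $P\subseteq S$. For $j<t$, there are $p^j\gb{n-1}{j}$ choices of $S$ that avoid $P$. Each lies in $\lambda_j-\lambda_{j+1}=sp^{n-1-j}\lambda_{j+1}$ of the remaining members, by~\eqref{eq:lambda}. Thus
\[
R=sp^{n-1}\sum_{j=0}^{t-1}(-1)^j\gamma_j\gb{n-1}{j}\lambda_{j+1}.
\]
The two rules~\eqref{eq:pascal} give
\[
(s+1)\gb{n-1}{j}=(s+p^j)\gb{n-2}{j}+(1+sp^{n-1-j})\gb{n-2}{j-1}.
\]
Multiplying by $\gamma_j\lambda_{j+1}$, we obtain
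\[
(s+1)\gamma_j\gb{n-1}{j}\lambda_{j+1}
=\gamma_{j+1}\gb{n-2}{j}\lambda_{j+1}+\gamma_j\gb{n-2}{j-1}\lambda_j.
\]
So the sum for $R$ telescopes. Since $\lambda_t=1$, the result is
\[
R=(-1)^{t-1}p^{n-1}\frac{s\gamma_t}{s+1}\gb{n-2}{t-1}=(-1)^{t-1}p^{n-1}w_t.
\]
Hence $su_{t-1}+(-1)^nR=u_t$ by~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By repeated derivation, it is enough to treat $k=t$. Let $\chi$ be the characteristic function of a $t$-Steiner system $Y$, and put $f=E\chi$. Lemmas~\ref{lem:proj} and~\ref{lem:sum} give
\[
\|f\|^2=\langle\chi,E\chi\rangle=|Y|\,u_t/\gamma_n,
\]
so $u_t\ge0$. The squared distance from $\chi$ to the balanced functions is
\[
\|\chi-f\|^2=|Y|\,(1-u_t/\gamma_n).
\]
For each point $P$, the restriction of $f$ to the generators through $P$ is a balanced function on the quotient polar space. The same distance formula for $Y_P$ therefore shows that
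\[
\sum_{W\supseteq P}\bigl(\chi(W)-f(W)\bigr)^2\ge|Y_P|\,(1-u_{t-1}/\gamma_{n-1}).
\]
Now sum over $P$. Every generator has $[n]$ points, so
\[
[n]\,|Y|\,(1-u_t/\gamma_n)\ge[n]\,|Y|\,(1-u_{t-1}/\gamma_{n-1}).
\]
As $\gamma_n=(s+p^{n-1})\gamma_{n-1}$, this is the upper bound.
\end{proof}

\section{Nonexistence of Steiner systems}\label{sec:non}

Let $Y$ be a $t$-Steiner system in $\cP$ with $1<t<n$, and put $m=n-t$. We derive a contradiction in each of the following cases:
\begin{enumerate}[(C1)]
\item $m$ is even;
\item $m\ge3$ is odd, and $s\le p$ or $t\ge3$;
\item $m=1$ and $1<s^2<p^n$;
\item $m=1$, $\cP=\ellip{5}$, and $q=2$.
\end{enumerate}
This will prove Theorem~\ref{thm:main}. Indeed, what remains for $m\ge2$ is $t=2$ with $n$ odd and $s>p$, which is (1). What remains for $m=1$ is $s=1$, which is (2), or $p^n\le s^2$. In the latter case, either $n=3$ and $s>p$, which is (1), or $n=4$, $s=p^2$, and $q\ge3$, which is (3).

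For the first two cases we note from~\eqref{eq:rec} that, for $m\ge2$,
\begin{equation}\label{eq:values}
u_1=s^{m+1}-(-1)^msp^m
\qquad\text{and}\qquad
w_2=s(s+p)[m]>s^2p^{m-1}+sp^m.
\end{equation}

\begin{proof}[Proof of (C1)]
By~\eqref{eq:values} and $s\le p^2$, we have
\[
u_2=su_1-p^{m+1}w_2<s^{m+2}-s^2p^{2m}\le0,
\]
contrary to Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of (C2)]
For odd $m$, the upper bound in Proposition~\ref{prop:main} says that $w_k\le u_{k-1}$ for $k\le t$. If $s\le p$, then~\eqref{eq:values} gives $w_2>u_1$, a contradiction.

Now let $t\ge3$. From $s\le p^2$ and~\eqref{eq:values} we get
\[
p^{m-1}w_2>s^2p^{2m-2}+sp^m\ge u_1.
\]
Since $\gb{m+1}{2}=[m+1][m]/(p+1)\ge p^{m-1}[m]$, it follows that
\[
w_3\ge(s+p^2)p^{m-1}w_2>su_1+p^{m+1}w_2=u_2,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of (C3)]
Let $f$ take the value $s$ on $Y$ and $-1$ elsewhere. Then $f$ is balanced and $f^2=(s-1)f+s$. Let $F$ be the diagonal matrix with diagonal $f$. Since $E$ annihilates the constants,
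\[
EFEf=E(f^2)=(s-1)f\ne0.
\]
So the symmetric matrix $EFE$ is nonzero, and~\eqref{eq:eigen} with $x=s^2$ gives
\[
0<\tr\bigl((EFE)^2\bigr)=\sum_{U,W\in X}E(U,W)^2f(U)f(W)
=\frac{\|f\|^2}{\gamma_n^2}\prod_{\ell=0}^{n-1}(s^2-p^\ell).
\]
But $s^2$ is an integral power of $p$ below $p^n$, so the product vanishes.
\end{proof}

The last case follows by derivation from Panigrahi's theorem~\cite{Pan} that $\ellip{4}$ has no $2$-Steiner system for $q=2$, and this is how it is settled in~\cite{SW}. We give a direct argument instead. Its first step is the count in hyperplane sections used in~\cite{CMPS,KSW}.

Recall that the generators of $D_4$ fall into two halves $X_1$ and $X_2$, where two generators belong to the same half if and only if they meet in even dimension. By triality~\cite[Ch.~8]{Cam}, for $q=2$ there is a bijection $G\mapsto v_G$ from $X_1$ onto the nonzero singular vectors of a hyperbolic quadratic form $Q$ on $\FF_2^8$, such that $G\cap W=0$ exactly when $v_G$ and $v_W$ are not orthogonal.

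\begin{proof}[Proof of (C4)]
Here $n=4$ and $t=3$. Fix a hyperplane $V'$ of the ambient space that carries a $B_4$, and let $Z$ be the set of members of $Y$ inside $V'$. For each hyperplane $H$ of $V'$ that carries a $D_4$, let $Z_H$ be the set of members of $Z$ inside $H$, and let $a_1,a_2$ be the numbers of them in the two halves. We show that $\sum_Ha_1a_2\equiv4\pmod 8$, although each term is divisible by $8$.

We begin with some counts based on (P1), (P2), and~\eqref{eq:lambda}. A $2$-space of $\cP$ in $V'$ lies in $9$ members of $Y$, and in $27-15=12$ three-dimensional members of $\cP$ not contained in $V'$. Each member of $Y\setminus Z$ through it contains two of these, so it lies in $9-6=3$ members of $Z$. Thus each point in $V'$ lies in $27$ members of $Z$, and $|Z|=459$. Likewise a point in $H$ lies in $63-35=28$ totally isotropic $2$-spaces of $V'$ not contained in $H$, and each member of $Z\setminus Z_H$ through it contains four of these. So it lies in $27-28\cdot3/4=6$ members of $Z_H$, and $a_1+a_2=54$.

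Distinct members of $Z$ meet in dimension at most $2$. A given member therefore meets $35\cdot2=70$ others in a $2$-space and $15\cdot26-3\cdot70=180$ others in a point. Suppose that $U,W\in Z$ meet in a point $P$. Then $U+W=P\perp T$ for a hyperbolic $6$-space $T$, and the projective plane $T^\perp\cap V'$ carries a conic through $P$. The spaces $H$ containing $U+W$ correspond to the secants through $P$, so there are two of them. Since $a_1a_2$ counts the unordered pairs in $Z_H$ that meet in a point,
\[
\sum_Ha_1a_2=459\cdot180\equiv4\pmod8.
\]

Now fix $H$. For $G\in X_1$, let $z(G)$ be the number of $W\in Z_H$ with $G\cap W=0$; all of these lie in $X_1$. Counting over the $15$ points of $G$ gives
\begin{equation}\label{eq:90}
\sum_{W\in Z_H}\bigl(2^{\dim G\cap W}-1\bigr)=90.
\end{equation}
The sum has $54-z(G)$ odd terms, so $z(G)$ is even. Hence $v=\sum_{W\in Z_H\cap X_1}v_W$ is orthogonal to all singular vectors. These span $\FF_2^8$, so $v=0$. Expanding $Q(v)=0$ shows that the number of unordered pairs in $Z_H\cap X_1$ with trivial intersection is even.

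For $G\in Z_H\cap X_1$, equation~\eqref{eq:90} reads $15+3(a_1-1-z(G))+a_2=90$, so that $z(G)=2(a_1-12)/3$. The number of pairs just considered is thus $a_1(a_1-12)/3$, which forces $a_1$ to be even. Then $a_1/2$ and $a_2/2$ are integers with sum $27$, and so $8$ divides $a_1a_2$.
\end{proof}

\appendix
\section{Bounds for codes in polar spaces}

The bounds for codes in~\cite[Thm.~3.1 and Cor.~3.4]{SW} are of interest in their own right. We show that they can also be obtained without hypergeometric functions. We use the same Delsarte certificates as~\cite{SW}, but we factor them as polynomials in the adjacency matrix. The recurrence behind this is a variant of the usual eigenvalue calculation for graphs with classical parameters~\cite[\S~8.4]{BCN}.

A \emph{$d$-code} in a graph is a set of vertices at mutual distance at least $d$. The distance between generators in rank $n$ is $n-\dim U\cap W$. In a half $\frac12D_N$ of $D_N$, distances are divided by two. Put $(b,c)=(-q,-1)$ for $\herm{2n-1}$. For $\frac12D_N$, put $n=\lfloor N/2\rfloor$ and $b=q^2$, with $c=1/q$ for even $N$ and $c=q$ for odd $N$. From now on $[i]=(b^i-1)/(b-1)$, and Gaussian coefficients have base $b$. Both graphs are distance-regular of diameter $n$, with intersection numbers~\cite[\S\S~6.1, 9.4]{BCN}
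\[
b_i=b^i[n-i](\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]),
\]
where $\alpha=q(b-1)/(q-1)$ and $\beta=q(cb^n-1)/(q-1)$.

\begin{theorem}\label{thm:codes}
Let $Y$ be a $d$-code, $1\le d\le n+1$, in a distance-regular graph with vertex set $X$ and these intersection numbers. Then
\[
|Y|\le\varepsilon\,|X|\prod_{h=0}^{d-2}\frac{qb^h-1}{qcb^{n+h}-1}.
\]
Here $\varepsilon=1$, unless $b=-q$ and $d$ is even, in which case
\[
\varepsilon=\frac{1+\eta/(qb^{d-2}-1)}{1+\eta/(b^{n+d-1}-1)}
\qquad\text{with}\quad
\eta=q(b^{n+d-2}-1)\frac{[n-d+1]}{[n-d+2]}.
\]
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix, and let $M_j$ have the entry $g_j(i)=\gb{n-i}{j}$ for pairs at distance $i$. Put $\theta_j=[n-j]\beta-[j](1+\alpha[n-j])$. For $1\le j\le n$ and $r=n-j+1$, we use~\eqref{eq:pascal} and $[j]g_j(i)=[r-i]g_{j-1}(i)$ to find that the entry of $AM_j$ at distance $i$ is
\begin{align*}
&b_0g_j(i)+b_i\bigl(g_j(i+1)-g_j(i)\bigr)+c_i\bigl(g_j(i-1)-g_j(i)\bigr)\\
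&\qquad=\bigl([n]\beta-b^{n-j}[j](\beta-\alpha[i])\bigr)g_j(i)+b^{r-i}c_i\,g_{j-1}(i)\\
&\qquad=[n-j]\beta\,g_j(i)+b^{r-i}[i](1+\alpha[r-1])\,g_{j-1}(i)\\
&\qquad=\theta_jg_j(i)+c_rg_{j-1}(i).
\end{align*}
The last step uses $b^{r-i}[i]=[r]-[r-i]$. Since $M_n=I$, it follows that
\[
M_j=\prod_{\ell=j+1}^n\frac{A-\theta_\ell I}{c_{n-\ell+1}}.
\]
Also $(A-\theta_0I)M_0=0$, so every eigenvalue of $A$ is among $\theta_0,\dots,\theta_n$. For $k<\ell$, the difference
\[
\theta_k-\theta_\ell=b^k[\ell-k]\,\frac{qcb^{2n-k-\ell}-1}{q-1}
\]
has the sign of $b^k$. Hence $M_j$ is positive semidefinite if $b>0$ or $n-j$ is even. Its diagonal entries are $\gb nj$, and its row sums are
\[
\sigma_j=\prod_{\ell=j+1}^n\frac{\theta_0-\theta_\ell}{c_{n-\ell+1}}
=\gb nj\prod_{h=0}^{n-j-1}\frac{qcb^{n+h}-1}{qb^h-1}>0.
\]

Let $\chi$ be the characteristic function of $Y$. If a positive semidefinite matrix $M$ has constant diagonal $\mu$ and row sums $\sigma>0$, and vanishes at distances at least $d$, then
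\[
\mu|Y|=\langle\chi,M\chi\rangle\ge\sigma|Y|^2/|X|.
\]
Put $j=n-d+1$. If $b>0$ or $d$ is odd, the choice $M=M_j$ gives the bound. Otherwise $\theta_1$ is the least of the $\theta_k$, and we take the positive semidefinite matrix
\[
M=\frac{(A-\theta_1I)M_{j+1}}{c_{d-1}}=M_j+\frac{\theta_{j+1}-\theta_1}{c_{d-1}}M_{j+1},
\]
whose row sums are positive. As $\theta_{j+1}-\theta_1=\eta[j+1]/(q-1)$, we have
\[
\mu=\gb nj\Bigl(1+\frac{\eta}{qb^{d-2}-1}\Bigr)
\qquad\text{and}\qquad
\sigma=\sigma_j\Bigl(1+\frac{\eta}{b^{n+d-1}-1}\Bigr).\qedhere
\]
\end{proof}

Denote this bound by $\Phi(n,d)$ for $\herm{2n-1}$ and by $\Psi(N,d)$ for $\frac12D_N$. The remaining types are reduced to these two essentially as in~\cite{SW}.

\begin{corollary}
Let $1\le d\le n$ and $\delta=\lceil d/2\rceil$. The size of a $d$-code is at most $\Phi(n,d)$ in $\herm{2n-1}$, at most $\Phi(n+1,d)$ in $\herm{2n}$, at most $\Psi(n+1,\delta)$ in $B_n$ and $C_n$, and at most $\Psi(n+2,\delta)$ in $\ellip{n+1}$. In $D_n$ it is at most $2\Psi(n,\delta)$, and at most $\Psi(n,\delta)$ if $d$ is even.
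\end{corollary}

\begin{proof}
Joining the generators of $B_n$ or $C_n$ at distance $1$ or $2$ gives a distance-regular graph with the intersection numbers of $\frac12D_{n+1}$~\cite{IMU}, in which a $d$-code becomes a $\delta$-code.

The spaces $\herm{2n}$ and $\ellip{n+1}$ are hyperplane sections of $\herm{2n+1}$ and $B_{n+1}$. Extending each member of a $d$-code to a generator of the larger space raises the dimension of each intersection by at most one, and so yields a $d$-code of the same size.

A $d$-code in $D_n$ meets each half in a $\delta$-code. If $d$ is even, members in different halves have distance at least $d+1$. A fixed reflection preserves distances and moves every generator to a neighbor. Applying it to the members in one half gives a $\delta$-code of the same total size in the other half.
\end{proof}

\end{document}
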